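\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumerate}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title{Improving All Decisions with Data Under Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a decision-maker update her beliefs, without knowing which decision she will face, so that more data raise her expected payoff in every decision problem and under every possible data-generating process? This paper shows that she can if she randomizes. I construct an explicit updating rule under which the objective payoff increases with the sample size in first-order stochastic dominance, exactly and in all problems at once, while regret vanishes at the rate $N^{-1/2}$. For convex symmetric models of independent but possibly non-identical data with finitely many outcomes, such a rule exists if and only if one marginal distribution identifies the payoff-relevant distribution. I also determine the price of this guarantee. With $d$ outcomes and i.i.d.\ data, the best attainable regret is $d/\sqrt N$ up to a factor $\log d$, compared with at most $\sqrt{d/N}$ without the guarantee.
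\end{abstract}

\section{Introduction}
Data are often analyzed once and used many times. A platform estimates its users' tastes and then makes many different recommendations. A medical study is read by physicians who face different trade-offs. The analyst knows neither the true data-generating process (DGP) nor the decision that her conclusions will inform. She would still like to promise that, whatever these turn out to be, using the data is better than ignoring them.

\citet{Cheng22} studies this problem for a decision-maker (DM) who updates a set of distributions and applies the maxmin expected-utility (MEU) criterion. He shows that keeping the truth in the updated set guarantees improvement in choices between an uncertain and a constant act. For general decision problems his answer is negative: a given refinement of the initial set improves all decisions under at most one DGP. Even for the simple choices, his updating rules succeed only asymptotically or with a probability less than one.

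This paper asks for improvement in all decision problems, under all DGPs, and at every sample size. I let the DM randomize her beliefs, including her data-free beliefs, and I evaluate payoffs before the sample is drawn. The requirement remains severe. If two acts are tied under the true distribution and each is better under some nearby one, then the data must leave the probability of choosing each of them \emph{exactly} unchanged. A single random belief has to achieve this for every distribution and every pair of acts. Maximum likelihood, Bayesian updating, and sampling from the posterior all fail.

I obtain three results. First, the requirement can be met. The \emph{pseudo-count rule} replaces the observed counts by a random vector $X_N$ with an explicit density. Theorem \ref{rule} shows that, whatever the true distribution $\mu$ is,
\begin{equation}\label{radial}
X_N\overset{d}{=}Z+T_N\mu,\qquad 0=T_0\le T_1\le T_2\le\cdots,
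\end{equation}
where $Z$ is the data-free vector and the $T_N$ are random scalars. In distribution, the DM's belief therefore moves along a straight line toward a truth that she does not know. Her objective payoff rises with $N$ in first-order stochastic dominance in every decision problem, and her regret is $O(N^{-1/2})$.

Second, I characterize when this is possible with non-identical distributions. Theorem \ref{character} gives a dichotomy for convex symmetric models. If one marginal identifies the payoff-relevant distribution, all of the above holds. Otherwise, a rule that never hurts in choices between an uncertain and a constant act never helps in a nontrivial choice of this kind, however large the sample.

Third, the guarantee has a price. With i.i.d.\ data on $d\ge3$ outcomes, Theorem \ref{price} shows that the number of observations needed for regret $r$ is of order $d^2/r^2$, up to a factor $\log^2 d$. Without the guarantee, $d/r^2$ observations suffice. If the data-free beliefs must also be within $\epsilon$ of the full initial set, the required sample size is multiplied by $\epsilon^{-2}$.

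\medskip
\textbf{Outline.} Section \ref{literature} discusses earlier work, and Section \ref{example} gives an example. Section \ref{setup} defines the environment. Section \ref{characterization} states the characterization. Section \ref{updating} presents the rule and its price. Section \ref{application} contains applications, and Section \ref{conclusion} lists what remains open. Proofs are in the appendices.

\subsection{Related Literature}\label{literature}
The closest papers are \citet{Cheng22} and its revision \citep{Cheng23}. The revision extends the positive result to problems whose acts are nonnegative affine transformations of one act, and it retains the impossibility result for general problems. I take from these papers the objective criterion and the requirement that updating not depend on the decision problem. Cheng also shows that a revision improves all decisions under $\mu$ if and only if it mixes the initial set with $\mu$. This suggests \eqref{radial} as the target. The contribution here is to implement it from a finite sample.

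In \citet{Blackwell}, information helps a Bayesian in every problem on average over her prior. \citet{Whitmeyer} asks which other updating rules share this property. The guarantee here holds separately under each DGP. \citet{FII} rank learning biases by objective payoffs, and \citet{CLL} derive general-purpose beliefs from minimax regret.

For a fixed decision problem, rules that improve in every environment are studied by \citet{Schlag} and \citet{BMS}. In statistical learning, \citet{VML} ask when risk can be made monotone in the sample size, and \citet{Pestov} and \citet{Bousquet} construct monotone consistent classifiers. These rules are tailored to the given payoffs. \citet{KPST} and \citet{LSS} construct randomized forecasts with small regret in all decision problems, but do not require monotonicity. I know of no earlier consistent rule for three or more outcomes that is monotone in all decision problems at once.

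Several ingredients are classical. Choosing against randomly perturbed counts goes back to \citet{Hannan}. My updated sets have the form of the imprecise Dirichlet model of \citet{Walley}. The construction uses the inverse factorial moments of the binomial distribution \citep{CS} and Rao--Blackwell averaging. Its main obstacle, keeping an unbiased estimator nonnegative, is the subject of \citet{Hoeffding}.

\section{Illustrative Example}\label{example}
Consider a simplified version of Cheng's recommendation problem. Users independently like a personalized movie with an unknown probability $p\in(0,1)$. A standard movie yields a sure payoff $\alpha\in(0,1)$. An analyst reports a belief about $p$ without knowing $\alpha$, and the platform recommends the personalized movie if the report exceeds $\alpha$.

Suppose first that the data-free report is deterministic. The data-free decision is then strictly optimal for some $p$, and under this $p$ every sample has positive probability. Any rule that sometimes changes the decision is harmful under this $p$. The argument covers maximum likelihood and the posterior mean, and it applies equally to deterministic sets of beliefs. The data-free belief must therefore be random.

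Let it be uniform on $[0,1]$, so that the personalized movie is chosen with probability $1-\alpha$. A natural update is to draw the report from the Bayesian posterior. After one observation, the probability becomes
\[
p(1-\alpha^2)+(1-p)(1-\alpha)^2 .
\]
When $p=0.7$ and $\alpha=0.9$, the probability of the wrong decision rises from $0.1$ to $0.136$.

Instead, draw $W$ uniformly from $[0,1]$. Report $1/(1+W)$ after a like and $W/(1+W)$ after a dislike. For $\alpha\ge1/2$, the personalized movie is now chosen with probability $p(1-\alpha)/\alpha$, and the case $\alpha\le 1/2$ is symmetric. The expected gain from the observation is
\[
\frac{\min\{\alpha,1-\alpha\}}{\max\{\alpha,1-\alpha\}}\,(p-\alpha)^2\ \ge 0
\]
for all $p$ and $\alpha$. This is the simplest case of the pseudo-count rule.

With two outcomes, such a report inverts a nested family of one-sided unbiased tests, a classical device \citep{LR}. With more outcomes the relevant hypotheses are all half-spaces, which are not nested, and a different idea is needed.

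\section{Decision Environment}\label{setup}
\subsection{Data-Generating Process}
The DM observes the outcomes $\omega_1,\dots,\omega_N$ of $N$ experiments, each in a finite set $S$. Her payoff depends on a future outcome in $Y=\{1,\dots,d\}$, where $d\ge2$. A \textbf{DGP} is a sequence $P=(\mu;P_1,P_2,\dots)$. Here $\mu\in\Delta(Y)$ is the distribution of the future outcome, $P_i\in\Delta(S)$ is that of $\omega_i$, and all outcomes are independent. The DM knows only that $P$ belongs to an \textbf{initial set} $\cP$.

\begin{assumption}\label{convex}
$\cP$ is a convex subset of $\Delta(Y)\times\Delta(S)^\infty$ and is closed under exchanging any two of $P_1,P_2,\dots$.
\end{assumption}

Convexity refers to mixing marginal by marginal, so it preserves independence. Symmetry means that the DM has no information about the order of sampling. The marginals may still differ from one another. Let $K$ be the closure of the set of possible $\mu$. The \textbf{i.i.d.\ model} is the case in which $S=Y$, $P_i=\mu$ for all $i$, and $\mu$ ranges over $\Delta(Y)$.

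\subsection{Updating Rules and Payoffs}
An \textbf{act} is a vector $f\in\R^d$ of utilities. A \textbf{decision problem} $D$ is a nonempty compact set of acts. It is \textbf{binary} if it has two acts, and \textbf{basic} if in addition one of them is constant. It is \textbf{nontrivial} if no act in it is optimal for all $\mu\in K$.

An \textbf{updating rule} assigns to each $N\ge0$ and each sample of size $N$ a random nonempty compact convex set $\cC_N\subseteq\Delta(Y)$. The rule cannot depend on $D$. I do not require $\cC_N\subseteq K$, although this is automatic in the i.i.d.\ model. The DM applies the MEU criterion of \citet{GS}:
\[
I_N(f)=\min_{p\in\cC_N}p\cdot f,\qquad c_N(D)=\arg\max_{f\in D}I_N(f),
\]
with ties broken lexicographically. The \textbf{data-free decision} is $c_0(D)$. The \textbf{objective payoff} is the random variable $\mu\cdot c_N(D)$. Its mean and the \textbf{regret} are
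\[
V_N(D,P)=\E_P[\mu\cdot c_N(D)],\qquad
R_N(P)=\sup_{D\subseteq[0,1]^d}\Big\{\max_{f\in D}\mu\cdot f-V_N(D,P)\Big\}.
\]

\begin{definition}
A rule is \textbf{harmless at $N$} in a class of problems if $V_N(D,P)\ge V_0(D,P)$ for all $D$ in the class and all $P\in\cP$. It is \textbf{improving} if, for all $D$, all $P\in\cP$, and all $N\ge0$, the objective payoff $\mu\cdot c_{N+1}(D)$ weakly dominates $\mu\cdot c_N(D)$ in first-order stochastic dominance.
\end{definition}

Throughout, $|x|=\sum_jx_j$, $e_j$ is the $j$-th unit vector, and $\one$ is the vector of ones.

\section{Characterization Results}\label{characterization}
The first theorem shows that a very weak notion of improvement is equivalent to a very strong one.

\begin{theorem}\label{character}
Suppose that Assumption \ref{convex} holds, that $K$ is not a singleton, and that every element of $K$ has full support. The following are equivalent.
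\begin{enumerate}[(i)]
\item Any two DGPs in $\cP$ with the same $P_1$ have the same $\mu$.
\item For some $N$, some rule is harmless at $N$ in basic problems and has $V_N(D,P)>V_0(D,P)$ for at least one nontrivial basic problem $D$ and one $P\in\cP$.
\item There is an improving rule with $\sup_{P\in\cP}R_N(P)=O(N^{-1/2})$. Moreover, it has $V_1(D,P)>V_0(D,P)$ whenever $D$ is nontrivial and has a unique optimal act under $P$.
\end{enumerate}
Full support is needed only for the regret bound.
\end{theorem}

Condition (i) allows heterogeneity across experiments, provided that every possible marginal determines $\mu$. If it fails, the same sample distribution is compatible with values of $\mu$ on both sides of an indifference hyperplane. A harmless rule cannot change its choice probabilities at such sample distributions. These probabilities are polynomials in the marginals, so they cannot change anywhere.

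\citet{Cheng22} allows acts to depend on the entire future. With i.i.d.\ data, any fixed horizon $h$ is covered here: group the observations into blocks of length $h$ and use the rule for the i.i.d.\ model on $S^h$. Some bound on the horizon is necessary.

\begin{proposition}\label{horizon}
Let all experiments be i.i.d.\ Bernoulli with $p\in[1/3,2/3]$. Let acts depend on arbitrary finite numbers of future experiments, and let updated sets consist of distributions over the infinite future. If a rule is harmless at $N$ in basic problems, then $V_N=V_0$ in every nontrivial basic problem.
\end{proposition}

\section{Updating Rules and the Price of Improvement}\label{updating}
\subsection{The Pseudo-Count Rule}
Suppose the DM has i.i.d.\ signals $y_1,y_2,\dots\in Y$ with distribution
\begin{equation}\label{signal}
\theta=a\one+\kappa\mu,\qquad a\in[0,1/d),\quad\kappa=1-da,
\end{equation}
where $a$ is known. In the i.i.d.\ model the signals are the data and $a=0$. Appendix \ref{proofchar} shows that such signals can be generated whenever condition (i) holds. Put $\xi_j=(e_j-a\one)/\kappa$, so that $|\xi_j|=1$ and $\E\xi_{y_i}=\mu$.

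Let $(m)_l=m(m+1)\cdots(m+l-1)$. For integers $n,m\ge0$ and real $x\ge0$, define
\[
u_{n,m}(x)=\sum_{l\ge0}\frac{(n+1)_l}{(m+1)_l}\,\pi_l(x),\qquad\text{where}\quad
\sum_{l\ge0}\pi_l(x)z^l=\exp\Big(\frac{\kappa xz}{1-az}\Big).
\]
When $a=0$, we have $\pi_l(x)=x^l/l!$, and $u_{n,m}$ is Kummer's function ${}_1F_1(n+1;m+1;x)$. For $x\in\R^d_+$ and a count vector $k$ with $|k|=n$, let
\[
U_n(x;k)=\min_{i}u_{n,k_i}(x_i).
\]

\begin{definition}
The \textbf{pseudo-count rule} with weight $M\ge0$ draws $X_N\in\R_+^d$ as follows. If $N=0$, the density is $e^{-|x|}$. If $N\ge1$ and the signals have counts $k$, the density is
\begin{equation}\label{density}
\rho_k(x)=e^{-|x|}\sum_{j:\,k_j\ge1}\frac{k_j}{N}\Big[U_{N-1}(x;k-e_j)-\xi_j\cdot\nabla U_{N-1}(x;k-e_j)\Big].
\end{equation}
The updated set is
\begin{equation}\label{set}
\cC_N=\frac{MK+X_N}{M+|X_N|}.
\end{equation}
\end{definition}

For instance, if $a=0$ and the only signal is $j$, the density is $\exp(\min_ix_i-|x|)$ on the region $x_j>\min_ix_i$, and zero elsewhere.

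\begin{theorem}\label{rule}
\begin{enumerate}[(a)]
\item Every $\rho_k$ is a probability density.
\item For every $\mu\in\Delta(Y)$, representation \eqref{radial} holds with $Z\overset d=X_0$. The rule is improving, and $V_1(D,P)>V_0(D,P)$ unless $c_0(D)$ is optimal under $\mu$ with probability one.
\item $R_N(P)\le C(M+d)\sqrt{B/N}$, where $C$ is an absolute constant. If $a=0$, then $B=d$. If $a>0$, then $B$ depends only on $d$, $a$, and a positive lower bound on $\min_j\mu_j$.
\end{enumerate}
\end{theorem}

The idea is as follows. Moving probability mass in the direction $\mu$ changes a density by $-\mu\cdot\nabla F$, where $F(x)\ge0$ is the mass that passes through $x$. Sending all the data-free mass to infinity would reveal $\mu$, and it corresponds to
\[
F(x)=e^{-|x|}\big(\min_ie^{x_i/\mu_i}-1\big).
\]
The rule replaces each $e^{x_i/\mu_i}$ by the nearly unbiased estimator $u_{n,k_i}(x_i)$. It estimates the direction $\mu$ from one further signal, and averages over which signal plays this role. Because the minimum is concave, Jensen's inequality makes the flow increase with the sample size. The essential step is an exact cancellation that keeps \eqref{density} nonnegative.

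\medskip
\textbf{Remark 1.} With $M=0$, the rule reports a single distribution, whose risk is nonincreasing in $N$ for all bounded proper scoring rules simultaneously. With $M>0$, the optimality of $c_0(D)$ gives, for $D\subseteq[0,1]^d$,
\[
\min_{p\in K}p\cdot c_0(D)\ \ge\ \max_{f\in D}\min_{p\in K}p\cdot f-|X_0|/M .
\]
Thus $M=\E|X_0|/\epsilon$ keeps every $V_N$ above the initial maxmin value minus $\epsilon$.

\textbf{Remark 2.} The coupling in \eqref{radial} depends on $\mu$. It compares distributions of payoffs and does not say that every realized sample helps.

\subsection{The Price of Improvement}
Consider the i.i.d.\ model. Section \ref{example} shows that the DM cannot gain safely if her data-free set is exactly $\Delta(Y)$. The next definition measures how close to it she stays.

\begin{definition}
A rule is \textbf{$\epsilon$-cautious} if $\E I_0(f)\le\min_jf_j+\epsilon$ for all $f\in[0,1]^d$.
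\end{definition}

Every rule is $1$-cautious, so the case $\epsilon=1$ below places no restriction on data-free beliefs.

\begin{theorem}\label{price}
There is an absolute constant $C$ such that the following hold in the i.i.d.\ model for all $d\ge3$ and $\epsilon\in(0,1]$.
\begin{enumerate}[(a)]
\item Some $\epsilon$-cautious improving rule satisfies, for every $N\ge1$,
\[
\sup_PR_N(P)\le \frac{C\,d\log d}{\epsilon\sqrt N}.
\]
\item Every $\epsilon$-cautious rule that is harmless at $N\ge 1$ in binary problems satisfies
\[
\sup_PR_N(P)\ge \frac1C\min\Big\{1,\frac{d}{\epsilon\sqrt N}\Big\}.
\]
\end{enumerate}
\end{theorem}

By comparison, a DM who starts from $\Delta(Y)$ and then adopts the empirical distribution $\hat\mu$ has regret at most $\E\|\hat\mu-\mu\|_1\le\sqrt{d/N}$. The extra factor arises because some pair of outcomes has an influence of only $O(\epsilon/d)$ on the data-free evaluation. If the truth is concentrated on this pair, a harmless rule can discard the other outcomes only as fast as it sharpens its belief within the pair. Sampling error limits that speed. The rule in part (a) is a version of the pseudo-count rule with a smoother data-free density.

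\section{Applications}\label{application}
\subsection{Ambiguous Nuisance Parameters}
Let users give ratings in a finite set $S\subset[0,1]$. The ratings share an unknown mean $m$, but their distributions otherwise vary arbitrarily across users. This is a bounded analogue of the model with ambiguous variances in \citet{Cheng22}. If payoffs are affine in a future rating, take $\mu=(m,1-m)$ and turn the rating $\omega_i$ into signal $1$ with probability $\omega_i$. Then \eqref{signal} holds with $a=0$. Each additional rating weakly improves every such decision, under every pattern of heterogeneity.

In Cheng's Bernoulli model, by contrast, the success probabilities are $(1-\delta)m+\delta\psi_i$, with $m\in[0,1]$ and a separate nuisance parameter $\psi_i\in[0,1]$ for each sample or future experiment. Condition (i) fails for every $\delta>0$. A rule that gains in some nontrivial basic problem must therefore lose in some basic problem under some DGP. In that model, no better choice of rule can remove the possibility of harm in finite samples.

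\subsection{Coarse Data}
A weaker guarantee survives under partial identification. Let the observations be i.i.d.\ with distribution $q\in\Delta(S)$. Suppose that an observation $\omega$ reveals only that the underlying outcome lies in a nonempty set $Y_\omega\subseteq Y$. Selection within $Y_\omega$ is arbitrary, as with missing data or the incomplete models of \citet{EKS}. The identified set is $\mathcal I(q)=\sum_\omega q_\omega\Delta(Y_\omega)$, and
\[
\min_{p\in\mathcal I(q)}p\cdot f=\sum_\omega q_\omega\min_{j\in Y_\omega}f_j
\]
is linear in $q$. Draw pseudo-counts $X_N$ on $S$ and use the updated set $\mathcal I(X_N/|X_N|)$. Theorem \ref{rule} applies to the transformed acts, since its proof works for any fixed tie-breaking rule. In every decision problem, the DM's worst-case payoff over the \emph{true} identified set then rises stochastically with $N$. It converges to the optimum at the rate $N^{-1/2}$.

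\section{Concluding Remarks}\label{conclusion}
With randomized beliefs, data can improve all decisions under all DGPs at every sample size, provided that the payoff-relevant distribution is identified. The guarantee preserves the usual rate in the sample size but worsens the dependence on the number of outcomes.

I leave two questions open. The bounds in Theorem \ref{price} differ by a factor $\log d$. The necessity of identification uses convexity, and nonconvex initial sets are not characterized here.

\begin{appendices}
\section{Proofs of Results in Section \ref{characterization}}\label{proofchar}
\subsection{Proof of Theorem \ref{character}}
\textbf{(i) implies (iii).} The set of pairs $(P_1,\mu)$ is convex and is the graph of a function. This function is therefore affine, and it extends to an affine map between the hyperplanes of vectors that sum to one. Hence there are vectors $A(\omega)\in\R^d$ with $|A(\omega)|=1$ and $\sum_\omega P_1(\omega)A(\omega)=\mu$ on $\cP$. By symmetry, the same holds for every $P_i$.

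Choose $\kappa\in(0,1]$ so small that $a\one+\kappa A(\omega)\ge0$ for all $\omega$, where $a=(1-\kappa)/d$. Draw $y_i$ from $a\one+\kappa A(\omega_i)$, using independent randomizations. These signals satisfy \eqref{signal}. Now apply Theorem \ref{rule}, proved in Appendix \ref{proofrule}, with $M=0$. The regret bound is uniform because $K$ is compact and its elements have full support.

If $D$ is nontrivial and $f$ is its unique optimal act under $\mu$, then $f$ is suboptimal on a nonempty open set of beliefs. The belief $X_0/|X_0|$ lies in this set with positive probability, so $V_1>V_0$.

\medskip
\textbf{(iii) implies (ii).} Since $K$ is not a singleton, a nontrivial basic problem exists. It has a unique optimal act under some $P\in\cP$.

\medskip
\textbf{(ii) implies (i).} Suppose (i) fails, and fix $N\ge1$. Then $\mu$ is not a function of $(P_1,\dots,P_N)$. If it were, convexity would give linear maps $A_i$ with $\mu=\sum_{i\le N}A_iP_i$ on $\cP$. Exchanging $P_i$ and $P_{N+1}$ would give $A_iP_i=A_iP_{N+1}$. So $\mu$ would be a function of $P_{N+1}$, and by symmetry of $P_1$.

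Let $\cP_N$ be the convex set of possible $(\mu;P_1,\dots,P_N)$. We have shown that two of its points differ by $(h;0,\dots,0)$ with $h\ne0$. Take a rule that is harmless at $N$ in basic problems, and a nontrivial basic problem $\{f,\alpha\one\}$. Then
\[
V_N-V_0=\psi(P_1,\dots,P_N)\,(\mu\cdot f-\alpha)\ge0,
\]
where the polynomial $\psi$ is the change in the probability of choosing $f$. I show that $\psi=0$ on $\cP_N$, so that (ii) fails.

First let $h\cdot f\ne0$. The function $\mu\cdot f-\alpha$ takes both signs on $\cP_N$, so it vanishes at a relative interior point. Every sufficiently close point of $\cP_N$ can be moved within $\cP_N$ along $(h;0,\dots,0)$ to give this function either sign. The move does not affect $\psi$. Thus $\psi$ vanishes on a relatively open subset of $\cP_N$, and hence on all of $\cP_N$.

If $h\cdot f=0$, let $f^\pm=f\pm\eta v$, where $v$ is strictly positive and $h\cdot v\ne0$. For small $\eta>0$, the previous case applies to $f^\pm$. For $n\in\{0,N\}$, as $\eta\downarrow0$,
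\begin{equation}\label{sandwich}
\Pr(f^+\text{ is chosen})\to\Pr(I_n(f)\ge\alpha),\qquad
\Pr(f^-\text{ is chosen})\to\Pr(I_n(f)>\alpha).
\end{equation}
Each limit is therefore the same for $n=0$ and $n=N$. Since tie-breaking is fixed, so is the probability of choosing $f$. \qed

\subsection{Proof of Proposition \ref{horizon}}
Let $\{f,\alpha\}$ be a nontrivial basic problem, and let $\bar\omega_h$ be the average of the next $h$ outcomes. Put
\[
f^\pm=f\pm2\eta+\eta\cos(\lambda\bar\omega_h).
\]
For small $\eta>0$, there is an interval of $p$ on which $|\E_pf\pm2\eta-\alpha|<\eta/2$. Take $\lambda$ large and then $h$ large. By the law of large numbers, the polynomial $\E_pf^\pm-\alpha$ changes sign more than $N$ times on this interval.

The change in the probability of choosing $f^\pm$ is a polynomial in $p$ of degree at most $N$. By harmlessness it vanishes at each sign change, so it is zero. Since $\eta\le\pm(f^\pm-f)\le3\eta$, the limits \eqref{sandwich} hold and complete the proof. \qed

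\section{Proofs of Results in Section \ref{updating}}\label{proofrule}
\subsection{Flows Toward the Truth}
\begin{lemma}\label{flow}
Fix $\mu\in\Delta(Y)$ and a positive probability density $\rho$ on $\R^d_+$. Let $0=F_0\le F_1\le\cdots$ be locally Lipschitz on $\R^d_+$ and zero on its boundary. Suppose $X_N$ has the probability density $\rho-\mu\cdot\nabla F_N$, and define $\cC_N$ by \eqref{set}.
\begin{enumerate}[(a)]
\item Representation \eqref{radial} holds with $Z\sim\rho$, and for $s>0$,
\begin{equation}\label{laplace}
\E e^{-s|X_N|}=\E e^{-s|Z|}-s\int e^{-s|x|}F_N(x)\,dx.
\end{equation}
\item For every $D$, the payoff $\mu\cdot c_N(D)$ is stochastically nondecreasing in $N$. If $F_N>0$ on the open orthant, then $V_N>V_0$ unless $c_0(D)$ is almost surely optimal.
\item If $\E e^{-s|X_N|}\le B/(Ns^2)$ for $0<s\le1/2$, then, with $C$ an absolute constant,
\[
R_N\le C\big(M+2+(\E|Z|^3)^{1/3}\big)\sqrt{B/N}.
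\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The open orthant is partitioned into half-lines $\{b+t\mu:t>0\}$, with $b$ on the boundary. On almost every half-line,
\[
\int_0^t(\rho-\mu\cdot\nabla F_N)(b+r\mu)\,dr=\int_0^t\rho(b+r\mu)\,dr-F_N(b+t\mu).
\]
The mass of each half-line is thus no larger under $X_N$ than under $\rho$. Both total masses are one, so by Fubini's theorem equality holds on almost every half-line. Conditional on the half-line, the distribution function of the position $t$ is nonincreasing in $N$. Draw one half-line and one uniform quantile, and use them for all $N$. This gives \eqref{radial}. The display also shows that $F_N$ is bounded on almost every half-line, and integration by parts there gives \eqref{laplace}.

(b) At $x=z+t\mu$, the chosen act maximizes
\begin{equation}\label{objective}
M\min_{p\in K}p\cdot f+z\cdot f+t\,\mu\cdot f .
\end{equation}
If $f$ is chosen at $t$ and $f'$ at $t'>t$, adding the two optimality conditions gives $\mu\cdot f'\ge\mu\cdot f$. The first claim now follows from (a).

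Along a half-line, the payoff $W(t)$ is nondecreasing, and by \eqref{objective} it tends to $\max_{f\in D}\mu\cdot f$. The half-line's contribution to $V_N-V_0$ is proportional to $\int_{(0,\infty)}F_N(b+t\mu)\,dW(t)$. If $c_0(D)$ is not almost surely optimal, then $W$ is nonconstant on a set of half-lines of positive measure. This proves the second claim.

(c) Let $D\subseteq[0,1]^d$ and $Q=M+|Z|+2$. By \eqref{objective}, the realized regret is at most
\[
\min\{1,Q/T_N\}\le\frac{2Q}{Q+T_N}\le2Q\,\Xi,\qquad\text{where }\ \Xi=\frac1{2+|X_N|}.
\]
For $s\le1/2$, Markov's inequality gives $\Pr(\Xi>s)\le e\,\E e^{-s|X_N|}\le eB/(Ns^2)$. For $s>1/2$ the probability is zero. Integrating this tail gives $\E\,\Xi^{3/2}\le4(eB/N)^{3/4}$. H\"older's inequality with exponents $3$ and $3/2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{rule}}
We have $\pi_0=1$ and $\pi_1(x)=\kappa x$. Every $\pi_l$ with $l\ge1$ is a polynomial with nonnegative coefficients and no constant term. The ratio $r_{n,m}(l)=(n+1)_l/(m+1)_l$ grows at most polynomially in $l$, so it is $O(z^l)$ for each $z>1$. As $a<1$, the series for $u_{n,m}$ defines an entire function and can be differentiated termwise.

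The function $u_{n,m}$ equals one at zero. It is strictly increasing in $x$, nonincreasing in $m$, and nondecreasing in $n$. Since $\kappa\le1-a$, taking $z$ close to one gives $u_{n,m}(x)=O(e^{4x/3})$.

Consequently $U=U_n(\cdot\,;k)$ is locally Lipschitz, nondecreasing in each coordinate, and equal to one on the boundary. It is $O(e^{2|x|/3})$ because $\min_ix_i\le|x|/2$. Integration by parts gives, for every $i$,
\begin{equation}\label{parts}
\int e^{-|x|}\partial_iU\,dx=\int e^{-|x|}(U-1)\,dx<\infty .
\end{equation}

\begin{lemma}\label{key}
Let $|k|=n+1$, $q=k/(n+1)$, and $U^j=U_n(x;k-e_j)$. Sums run over $j$ with $k_j\ge1$.
\begin{enumerate}[(a)]
\item $\sum_jq_jU^j\le U_{n+1}(x;k)$.
\item For almost every $x$ and every nonnegative nonincreasing function $\gamma$,
\[
\sum_jq_j\,\gamma(U^j)\,(U^j-\xi_j\cdot\nabla U^j)\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le m\le n+1$ and $p=m/(n+1)$, direct calculation gives
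\[
p\,r_{n,m-1}(l)+(1-p)\,r_{n,m}(l)=r_{n+1,m}(l)=p\,r_{n,m-1}(l+1).
\]
Differentiating the generating function gives $\pi'_{l+1}-a\pi'_l=\kappa\pi_l$. Therefore
\begin{align}
p\,u_{n,m-1}+(1-p)\,u_{n,m}&=u_{n+1,m},\label{id1}\\
p\,u'_{n,m-1}-a\,u'_{n+1,m}&=\kappa\,u_{n+1,m}.\label{id2}
\end{align}

(a) Fix $i$, and bound each $U^j$ by the $i$-th term in its minimum. The resulting average is at most $u_{n+1,k_i}(x_i)$. This follows from \eqref{id1} if $k_i\ge1$, and from $u_{n,0}\le u_{n+1,0}$ if $k_i=0$. Now minimize over $i$.

(b) Outside a null set, each $U^j$ has a unique minimizing coordinate. If this coordinate is some $i\ne j$, then $\xi_j\cdot\nabla U^j=-a\,u'_{n,k_i}(x_i)/\kappa\le0$, and the $j$-th term is nonnegative.

It remains to consider the case in which some $U^j$ is minimized at coordinate $j$. Put $m=k_j$. For all $i\ne j$,
\[
u_{n,m}(x_j)\le u_{n,m-1}(x_j)<u_{n,k_i}(x_i).
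\]
Lowering $k_i$ only raises the right side. Hence every other $U^i$ is also minimized at coordinate $j$, and $U^i=u_{n,m}(x_j)\le U^j$. By \eqref{id1}, its derivative, and \eqref{id2},
\[
\sum_iq_i(U^i-\xi_i\cdot\nabla U^i)=u_{n+1,m}(x_j)-\frac{q_ju'_{n,m-1}(x_j)-a\,u'_{n+1,m}(x_j)}{\kappa}=0 .
\]
Only the $j$-th term can be negative, and it receives the smallest weight $\gamma(U^j)$. The weighted sum is thus nonnegative.
\end{proof}

\begin{lemma}\label{level}
If $t>0$, $\vartheta>a$, and $(n+1)\vartheta\ge m+\frac{\vartheta}{\vartheta-a}(1+t/2)$, then
\[
u_{n,m}\big(t(\vartheta-a)/\kappa\big)\ge e^t.
\]
\end{lemma}

\begin{proof}
Put $x=t(\vartheta-a)/\kappa$ and $\lambda=\vartheta/(\vartheta-a)$. The numbers $e^{-t}\pi_l(x)\vartheta^{-l}$ have generating function
\[
\exp\Big\{t\Big(\frac{(\vartheta-a)z}{\vartheta-az}-1\Big)\Big\}.
\]
They form the distribution of a sum $L$ of Poisson$(t)$ many independent geometric variables on $\{1,2,\dots\}$ with mean $\lambda$. Hence $\E L=t\lambda$ and $\E[L(L+1)/2]=t\lambda^2(1+t/2)$. By Jensen's inequality and $\log z\ge1-1/z$,
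\begin{align*}
\log\big(e^{-t}u_{n,m}(x)\big)&=\log\E\prod_{i=1}^L\frac{\vartheta(n+i)}{m+i}
\ \ge\ \E\sum_{i=1}^L\Big(1-\frac{m+i}{\vartheta(n+1)}\Big)\\
&=t\lambda\Big(1-\frac{m+\lambda(1+t/2)}{\vartheta(n+1)}\Big)\ge0.\qedhere
\end{align*}
\end{proof}

\textbf{Part (a).} Lemma \ref{key}(b) with $\gamma=1$ gives $\rho_k\ge0$ almost everywhere. By \eqref{parts} and $|\xi_j|=1$, its integral is one.

\medskip
\textbf{Part (b).} Let $N=n+1$. Given the counts $k$ of $N$ signals, the last signal is $j$ with probability $k_j/N$. So $\rho_k$ is the conditional expectation of
\[
e^{-|x|}(U_n-\xi_{y_N}\cdot\nabla U_n),
\]
where $U_n$ uses the first $n$ signals. These are independent of $y_N$. The unconditional density of $X_N$ is therefore $e^{-|x|}-\mu\cdot\nabla F_N$, where
\[
F_N(x)=e^{-|x|}\big(\E U_n-1\big).
\]
This function vanishes on the boundary and is positive inside. It is nondecreasing in $N$ by Lemma \ref{key}(a). Parts (a) and (b) of Lemma \ref{flow} apply.

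\medskip
\textbf{Part (c).} The case $N=1$ is trivial. Let $n=N-1\ge1$, and let $k$ now count the first $n$ signals. Fix $t>0$. I choose $\vartheta_j$ satisfying Lemma \ref{level} with $m=k_j$, and put $\beta_j=t(\vartheta_j-a)/\kappa$. Then $U_n(x;k)\ge e^t$ whenever $x\ge\beta$. The choice will also give
\begin{equation}\label{beta}
\E|\beta|\le t+B(t+t^2)/n.
\end{equation}

If $a=0$, take $\vartheta_j=(k_j+1+t/2)/n$, and \eqref{beta} holds with $B=d$. If $a>0$, fix $\delta>0$ with $2\delta\le\kappa\min_j\mu_j$, and take
\[
\vartheta_j=\max\{k_j/n,\,a+\delta\}+(1+a/\delta)(1+t/2)/n.
\]
We have $\theta_j\ge a+2\delta$, and $(z-\delta)_+\le z^2/(4\delta)$ for all $z$. Hence
\[
\E\max\{k_j/n,\,a+\delta\}\le\theta_j+\E(\theta_j-k_j/n-\delta)_+\le\theta_j+\frac1{16\delta n}.
\]
As $(\theta_j-a)/\kappa=\mu_j$, this gives \eqref{beta} with $B\ge1$ depending only on $d$, $a$, and $\delta$.

Write $U_n-1=\int_0^\infty e^t1\{U_n\ge e^t\}\,dt$. For $0<s\le1/2$, Jensen's inequality and \eqref{beta} give
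\begin{align*}
\int e^{-s|x|}F_N\,dx&\ge(1+s)^{-d}\int_0^\infty e^t\,\E e^{-(1+s)|\beta|}\,dt\\
&\ge(1+s)^{-d}\int_0^\infty e^{-st}\big(1-2B(t+t^2)/n\big)\,dt.
\end{align*}
Since $\E e^{-s|Z|}=(1+s)^{-d}$, equation \eqref{laplace} yields $\E e^{-s|X_N|}\le12B/(Ns^2)$. Finally, $(\E|Z|^3)^{1/3}\le2d$, and Lemma \ref{flow}(c) applies. \qed

\subsection{Proof of Theorem \ref{price}(a)}
\textbf{The rule.} Here $a=0$. Let $L=2\log d$ and
\[
\phi(z)=\frac{\phi_\infty}{1+e^{-2(z-L)}},\qquad g(x)=\prod_j\phi(x_j),
\]
where $\phi_\infty$ is chosen so that $\int_0^\infty e^{-z}\phi(z)\,dz=1$. The function $g$ is bounded, increasing, and log-concave on $\R^d$, with $\nabla\log g\in[0,2]^d$. The data-free density is $\rho(x)=e^{-|x|}g(x)$ on $\R^d_+$. Each coordinate of $Z\sim\rho$ has density proportional to $1/\cosh(z-L)$ on $z>0$, so $(\E|Z|^3)^{1/3}=O(d\log d)$.

Use the sets \eqref{set} with $M=\E|Z|/\epsilon$. For $f\in[0,1]^d$, we have $I_0(f)\le\min_jf_j+|Z|/M$. The rule is therefore $\epsilon$-cautious.

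For $N\le2$, draw $X_N$ from $\rho$ and put $F_N=0$. For $N\ge3$, let $n=\lfloor(N-1)/2\rfloor\ge N/4$. Let $k$ count the first $n$ observations, let $v$ be the empirical distribution of the next $n$, and let $y$ be observation $2n+1$. Write $U=U_n(x;k)$, and define
\[
G_n(x,t;v)=e^{-11t^2/n}g(x-tv),\qquad
\Phi(x)=\int_0^{\log U}e^tG_n(x,t;v)\,dt,
\]
\[
\tilde\rho=\rho-\partial_y\big(e^{-|x|}\Phi\big),
\]
where $\partial_y$ is the derivative in $x_y$. Draw $X_N$ from the average of $\tilde\rho$ over all orderings of the $2n+1$ observations. This average is the conditional expectation of $\tilde\rho$ given the total counts.

The function $\Phi$ vanishes on the boundary. Both $\Phi$ and its gradient are bounded by a multiple of $U+|\nabla U|$. By \eqref{parts}, it follows that $\int\tilde\rho=1$. By independence, $\E\tilde\rho=\rho-\mu\cdot\nabla F_N$ with $F_N=e^{-|x|}\E\Phi\ge0$. Three hypotheses of Lemma \ref{flow} remain to be checked.

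\medskip
\textbf{Step 1: the density is nonnegative.} Integration by parts in $t$ gives
\begin{equation}\label{split}
e^{|x|}\tilde\rho=G_n(x,\log U;v)\,(U-\partial_yU)+\int_0^{\log U}e^t(-\partial_t-\partial_y)G_n(x,t;v)\,dt.
\end{equation}
Since $G_n$ is nonincreasing in $t$, Lemma \ref{key}(b) shows that the first term has a nonnegative conditional mean given $(k+e_y,v)$.

For the second term, condition on $k$ and on $q=(nv+e_y)/(n+1)$. Then $y=j$ with probability $q_j$. Put
\[
h_j=q-e_j,\qquad \eta=t/n,\qquad z=x-tq,\qquad z^j=z-\eta h_j .
\]
When $y=j$, we have $v=q+h_j/n$ and $x-tv=z^j$, so
\[
(-\partial_t-\partial_j)G_n=e^{-11t^2/n}\big[22\eta\,g(z^j)+(1+1/n)\,h_j\cdot\nabla g(z^j)\big].
\]
The derivative of $\log g$ in the direction $h_j$ lies in $[-2,2]$. By log-concavity, the second derivative of $g$ in this direction is at most $4g$. Thus
\[
h_j\cdot\nabla g(z^j)\ge h_j\cdot\nabla g(z)-4\eta e^{2\eta}g(z^j)
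\qquad\text{and}\qquad h_j\cdot\nabla g(z^j)\ge-2g(z^j).
\]
If $\eta\le1/2$, use the first bound together with $\sum_jq_jh_j=0$. Otherwise use the second. In both cases,
\[
\sum_jq_j\,h_j\cdot\nabla g(z^j)\ge-4e\,\eta\sum_jq_jg(z^j).
\]
As $8e<22$, the second term of \eqref{split} also has a nonnegative conditional mean. Each of the two conditionings determines the total counts. The tower property now shows that the rule's density is nonnegative.

\medskip
\textbf{Step 2: $F_N$ is nondecreasing in $N$.} In the same notation, log-concavity and Hoeffding's lemma give
\[
\sum_jq_jg(z^j)\le g(z)\sum_jq_je^{-\eta h_j\cdot\nabla\log g(z)}\le g(z)e^{\eta^2/2}.
\]
Since $\eta^2/2\le11t^2/(n(n+1))$, the mean $\bar G_n(x,t)=\E G_n(x,t;v)$ is nondecreasing in $n$. Moreover,
\[
F_N(x)=e^{-|x|}\,\E\int_1^{U_n(x;k)}\bar G_n(x,\log u)\,du .
\]
The integral is increasing and concave in its upper limit. Lemma \ref{key}(a) and Jensen's inequality show that $F_N$ is nondecreasing. By Lemma \ref{flow}(b), the rule is improving.

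\medskip
\textbf{Step 3: regret.} The bound is trivial for $N\le2$, so let $N\ge3$. Fix $0<s\le1/2$, and define on $\R$
\[
\Lambda(b)=-\log\int_b^\infty e^{-(1+s)z}\phi(z)\,dz .
\]
Then $\E e^{-s|Z|}=e^{-d\Lambda(0)}$. Since $\phi$ is increasing, $0\le\Lambda'\le1+s$. Hence
\[
\Lambda''=\Lambda'\,(\Lambda'-1-s+\phi'/\phi)\le3.
\]
For $b\in[0,1]$, the integrand at $b$ is at most $\phi_\infty e^{1-2L}$, and the integral over $[L,\infty)$ is at least $\phi_\infty e^{-3L/2}/3$. So $\Lambda'\le3e^{1-L/2}\le9/d$ on $[0,1]$.

By Lemma \ref{level}, $U\ge e^t$ whenever $x_j\ge tk_j/n+b_t$ for all $j$, where $b_t=(t+t^2/2)/n$. Put $\zeta_j=t(k_j/n-v_j)$. These variables have mean zero, and $\sum_j\E\zeta_j^2\le2t^2/n$. Substituting $z=x-tv$ gives
\[
\int e^{-s|x|}F_N\,dx\ge\int_0^\infty e^{-st-11t^2/n}\,\E\exp\Big(-\sum_j\Lambda(b_t+\zeta_j)\Big)\,dt.
\]
If $b_t\le1$, the bounds on $\Lambda'$ and $\Lambda''$ give
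\[
\sum_j\E\Lambda(b_t+\zeta_j)\le d\Lambda(0)+9b_t+3t^2/n.
\]
By Jensen's inequality, the integrand is then at least $e^{-st-d\Lambda(0)}(1-9b_t-14t^2/n)$. This lower bound is negative when $b_t>1$, so it holds for all $t$. By \eqref{laplace},
\[
\E e^{-s|X_N|}\le s\int_0^\infty e^{-st}\big(9b_t+14t^2/n\big)\,dt\le\frac{46}{ns^2}\le\frac{184}{Ns^2}.
\]
Lemma \ref{flow}(c) gives the stated regret bound. \qed

\subsection{Proof of Theorem \ref{price}(b)}
Let $\one_H$ denote the indicator of $H\subseteq Y$. Starting from the empty set, add $\lfloor(d-1)/2\rfloor\ge d/4$ disjoint pairs of outcomes, one pair at a time. At least one outcome is never added, so by caution $\E I_0(\one_H)$ rises by at most $\epsilon$ in total. Hence there are a set $H$ and a pair $J=\{i,j\}$ disjoint from it such that
\[
\Gamma=I_0(\one_H+\one_J)-I_0(\one_H)\ge0\qquad\text{satisfies}\qquad\E\Gamma\le4\epsilon/d .
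\]
Put $\gamma=40\epsilon/d$. Markov's inequality gives $\Pr(\Gamma<\gamma)\ge0.9$.

Let $\mu_\lambda=\lambda e_i+(1-\lambda)e_j$ and $\eta=1/(5\sqrt N)$. By Pinsker's inequality, the total variation distance between the samples under $\mu_{1/2\pm\eta}$ and $\mu_{1/2}$ is at most $\sqrt{2N\eta^2}<0.3$.

If $\gamma>1/2$, consider the problem $\{e_i,\one/2\}$. Under one of $\mu_{1/2\pm\eta}$, the wrong act is chosen with probability at least $0.2$. The regret is then at least $\eta/5\ge d/(2000\epsilon\sqrt N)$.

Now let $\gamma\le1/2$, and define the random variable $r=\max_{p\in\cC_N}p(J^c)$.

\begin{claim}
Let $f$ and $g$ equal $\one_H$ outside $J$ and take values in $[1/2,1]$ on $J$. If $\mu_\lambda\cdot f=\mu_\lambda\cdot g$, then $I_N(f)+\gamma r\ge I_N(g)$ with probability at least $0.9$ under $\mu_\lambda$.
\end{claim}

To see this, let $f'=f+\gamma\one_{J^c}$. Then $f'\ge\one_H+\gamma\one$ and $g\le\one_H+\one_J$. The data-free decision in $\{f',g\}$ is therefore $f'$ whenever $\Gamma<\gamma$. If $\mu_\lambda$ is mixed with a small probability of an outcome outside $J$, then $f'$ is strictly better than $g$. Harmlessness forces the data-driven decision to be $f'$ with probability at least $0.9$. By continuity, the same holds under $\mu_\lambda$. Finally, $I_N(f')\le I_N(f)+\gamma r$, which proves the claim.

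Take $f=\one_H+e_i+e_j/2$ and $g_\lambda=\one_H+\frac{1+\lambda}2\one_J$. These acts are tied under $\mu_\lambda$. Apply the claim to $(f,g_{1/2+\eta})$ and to $(g_{1/2},f)$, and transfer the first event to $\mu_{1/2}$ using the total variation bound. Under $\mu_{1/2}$, with probability at least $1/2$,
\[
I_N(g_{1/2})+2\gamma r\ \ge\ I_N(f)+\gamma r\ \ge\ I_N(g_{1/2+\eta})\ \ge\ I_N(g_{1/2})+\frac\eta2(1-r).
\]
On this event, $r\ge r_0:=\eta/(\eta+4\gamma)$. Since $I_N(\one_J)=1-r$, the DM then chooses the constant act in $\{\one_J,(1-r_0/2)\one\}$, although $\one_J$ pays one for sure. Her regret is at least
\[
\frac{r_0}4=\frac1{4\,(1+800\,\epsilon\sqrt N/d)},
\]
which proves the bound. \qed
\end{appendices}

\end{document}
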